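\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\area}{\operatorname{area}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}
\title{Fibonacci Julia sets of degree four, six and eight\\ have dimension less than two}
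\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\ell=4,6,8$ we prove that the Julia set of the canonical Fibonacci map of critical degree $\ell$ has upper box dimension less than two. The same holds for the real Fibonacci polynomial $z^\ell+c_{\rm Fib}$. Zero area was known for $\ell=4$, by a computer-assisted proof of R.~Zhang, and is new for $\ell=6,8$. Our proof needs no computer. The degrees $\ell\ge10$ remain open.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

For each even $\ell$ there is a real polynomial $z^\ell+c_{\rm Fib}$ whose critical orbit makes its closest returns at the Fibonacci times. For $\ell=2$ its Julia set has zero area \cite{Ly,LM}. In higher degree the critical puzzle pieces shrink only at a bounded rate, and the quadratic argument fails. Van Strien and Nowicki \cite{NS} claimed positive area for large $\ell$, but Buff found a gap in their proof.

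Avila and Lyubich \cite{AL1} showed that the area and dimension of the Julia set of a renormalization periodic point are decided by comparing the mass that falls towards the critical point with the mass that escapes. They also indicated how their theory extends to Fibonacci maps. Dudko and Sutherland \cite{DS} made this comparison by computer for the quadratic Feigenbaum map. Recently Zhang \cite{Zh} made it, again by computer, for the quartic Fibonacci map, and proved that its Julia set has zero area. That is the closest earlier result, and we know of none on the area in any degree $\ell\ge6$.

Following Zhang, we work with the \emph{canonical Fibonacci map} $D$ of degree $\ell$. It belongs to the period-two cycle of Fibonacci renormalization, and its central branch solves
\begin{equation}\label{eq:CF}
 f(z)=-\alpha^{-2}f\bigl(\alpha f(\alpha z)\bigr),\qquad f(0)=1,\qquad 0<\alpha<1 .
\end{equation}
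We write $K(D)$ for its filled Julia set and $\ubd$ for upper box dimension.

\begin{theorem}[The canonical maps]\label{thm:main}
If $\ell\in\{4,6,8\}$, then $\ubd K(D)<2$. In particular, the Julia set of $D$ has zero area and Hausdorff dimension less than two.
\end{theorem}

\begin{theorem}[The polynomials]\label{thm:poly}
If $\ell\in\{4,6,8\}$, then the Julia set of $z^\ell+c_{\rm Fib}$ has upper box dimension less than two.
\end{theorem}

For $\ell=4$, the dimension bound is what the theory of \cite{AL1} leads one to expect from Zhang's estimates. We obtain it without using those estimates. All the numerical inequalities below concern explicit elementary functions and can be checked on a pocket calculator.

The proof studies a walk $T$ on a tower of homothetic annuli around the critical point, and shows that it drifts outwards. Such walks were used in \cite{BKNS,NS}, and Levin and \'Swi\k{a}tek \cite{LS} study the corresponding drift for Feigenbaum maps. The usual difficulty is to bound the distortion of the iterates. We do not bound it. We use only the fact that the images of Lebesgue measure under the walk have densities of the form $\sum|h_i|^2$ with $h_i$ holomorphic.

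Put $q(z)=f(\alpha z)$ and $L=\log(1/\alpha)$. One step of the walk changes $\log|z|$ by $L+\log|q(z)/z|$. This is at least $L$, except on $\ell$ disks, each mapped conformally onto the unit disk by $\zeta=q(z)/z$. The mean of $\log|\zeta|$ against any density $\sum|h_i|^2$ is at least $-1/2$. So the drift is outward when $L>1/2$, which settles $\ell=4$. For $\ell=6,8$ we have $L<1/2$. There we credit each step with the gain that the next step is certain to make when it starts in certain sectors, and we average this credit by Jensen's inequality.

We do not settle the problem in all even degrees. Our criterion requires $L>1/4$, so it can apply to only finitely many $\ell$, and we have not verified it for $\ell=10$.

\begin{remark}[Related results]
Julia sets of positive area were constructed by Buff and Ch\'eritat \cite{BC} and by Avila and Lyubich \cite{AL2}. On the real line, Fibonacci maps have wild attractors when the critical order is large \cite{BKNS}. Dudko and Gaidashev \cite{DG} showed that this happens for order $5.1$ and not for order $3.8$. The degrees $6$ and $8$ thus lie above an order for which a set of real orbits of positive length is attracted to the postcritical set.
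\end{remark}

Part~I proves a criterion that is valid in every even degree, and transfers its conclusion to the polynomial. Part~II verifies the criterion for $\ell=4,6,8$.

\part*{\Large Part I. A drift criterion for even degree $\ell\ge4$}
\addcontentsline{toc}{part}{Part I. A drift criterion}

\section{Preliminaries: the canonical map and its inverse branch}

\subsection{Normalization and known facts}
Let $\ell\ge4$ be even, and let $f$ be the canonical solution of \eqref{eq:CF}. Put
\[
 q(z)=f(\alpha z),\quad G(z)=q(\alpha z),\quad
 \lambda=\alpha^2,\quad \tau=\alpha^{-\ell},\quad L=\log(1/\alpha).
\]
We write $\D_r=\{|z|<r\}$, and $N_\eps(X)$ for the $\eps$-neighborhood of $X$. A compact set $X$ has $\ubd X<2$ if and only if $\area N_\eps(X)=O(\eps^\gamma)$ for some $\gamma>0$.

Facts P1--P3 are due to Buff \cite[Sections 3.3, 4.3 and 4.4]{Buff}, who builds on Epstein's work. They are also collected in \cite[Section 2]{Zh}.

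\paragraph{P1. The inverse branch.}
Let $\Delta=\C\setminus\bigl((-\infty,-\lambda^{-1}]\cup[\lambda^{-2},\infty)\bigr)$. There is a real-symmetric univalent map $\iota$ on $\Delta$, with $\iota(1)=0$, which sends the upper half-plane into the lower one. On $E=\{z:z^\ell\in\iota(\Delta)\}$ we have $q(z)=w$ if and only if $z^\ell=\iota(w)$.

\paragraph{P2. The basin.}
The point $\rho=\iota(0)^{1/\ell}$ is an attracting fixed point of $G:\alpha^{-1}E\to\Delta$. Its immediate basin $B$ is a quasidisk, invariant under the $\ell$th roots of unity. The map $q$ is holomorphic on $B$, and $q\circ G=-\lambda q$ there. The domain $V=\alpha B$ is compactly contained in $E$, and $q:V\to B$ is proper of degree $\ell$.

\paragraph{P3. The two branches.}
Let $Z=\alpha V$. There is a topological disk $U\ni1$, disjoint from $Z$, such that $Z,U\Subset V$, $q(Z)=U$, and $q:U\to Z$ is conformal. There is also a topological disk $U^0\Subset Z$ such that $D:U^0\sqcup U\to V$ equals $f$ on $U^0$ and $\alpha^{-1}q$ on $U$. Both branches are proper onto $V$, and the critical point $0$ lies in the compact set $K=K(D)$ of non-escaping points.

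\paragraph{P4. The polynomial.}
This fact is needed only for Theorem~\ref{thm:poly}. Let $P=z^\ell+c_{\rm Fib}$. The closure $\omega$ of its critical orbit is a real Cantor set, and $P$ has no bounded Fatou component. There are topological disks $Y_0,Y_1\Subset Y$ with disjoint closures, and a generalized polynomial-like map $g:Y_0\sqcup Y_1\to Y$ with $0\in K(g)$, whose branches $P^{n_0}$ and $P^{n_1}$ are first returns to $Y$ \cite[Theorem A]{NS}. (This is not the part of \cite{NS} that contains the gap.) One can choose $g$ to be quasiconformally conjugate to $D$ near the filled Julia sets \cite[Theorem 2 and Section 11]{Sm}.

\subsection{The inverse branch}
By P2, $q(1)=-\lambda$. Hence $\iota(-\lambda)=1$ and $\rho<1$. The equation $q\circ G=-\lambda q$ near $0$ gives the following identity near $w=1$, and analytic continuation extends it:
\begin{equation}\label{eq:inv}
 \iota(w)=\tau\,\iota(\varphi(w)),\qquad \varphi(w)=\iota(-\lambda w)^{1/\ell},\qquad -1/\lambda<w\le1 .
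\end{equation}
In particular $\iota(\rho)=(\alpha\rho)^\ell$. The Nevanlinna representation of $-\iota$ gives a positive measure $\nu$ on $[-\lambda^2,\lambda]$ with
\begin{equation}\label{eq:rep}
 \iota(w)=\int\frac{1-w}{1+sw}\,d\nu(s),\qquad
 -\iota'(w)=\int\frac{1+s}{(1+sw)^2}\,d\nu(s).
\end{equation}
For $r<1/\lambda$, each map $w\mapsto(1-w)/(1+sw)$ sends $\D_r$ onto the disk with diameter $\bigl(\frac{1-r}{1+sr},\frac{1+r}{1-sr}\bigr)$. The right endpoint has the larger modulus, because $s>-1/r^2$. Therefore
\begin{equation}\label{eq:max}
 \max_{|w|\le r}|\iota(w)|=\iota(-r)\quad(r<1/\lambda),\qquad
 \min_{|w|\le r}|\iota(w)|=\iota(r)\quad(r<1).
\end{equation}
Let $p\in(0,1)$ be the unique solution of $\iota(p)=p^\ell$.

\begin{lemma}[Outer radius]\label{lem:outer}
We have $B\subset\D_{p/\lambda}$. Hence $V\subset\D_{p/\alpha}$ and $Z\subset\D_p$.
\end{lemma}
\begin{proof}
By \eqref{eq:inv}, $\iota(-p/\lambda)=\tau p^\ell$. If $z\in B$ and $|G(z)|<p/\lambda$, then $|\alpha z|^\ell=|\iota(G(z))|<\tau p^\ell$, that is, $|z|<p/\lambda$. Also $\iota(\lambda\rho)>\iota(\rho)>(\lambda\rho)^\ell$, so $\rho<p/\lambda$. Every orbit in $B$ tends to $\rho$, and the claim follows by backward induction along the orbit.
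\end{proof}

\subsection{The core}
The \emph{core} is the set
\[
 \cC=\{w\in B:|w|^\ell<|\iota(w)|\}=\{q(z):z\in V,\ |q(z)|<|z|\}.
\]
We call $R>1$ a \emph{good radius} if $\D_R\subset B$, $\iota(-R)<R^\ell$, and $|\iota|<1$ on $[1,R]$.

\begin{lemma}[The core is a disk]\label{lem:core}
Suppose that $R$ is a good radius. Then $\D_p\subset\cC\Subset\D_R$ and $\cC\cap\cl U=\varnothing$. The function $\Phi(w)=w\,\iota(w)^{-1/\ell}$ maps $\cC$ conformally onto $\D_1$, and $\Phi'(0)=1/\rho$.
\end{lemma}
\begin{proof}
The inclusion $\D_p\subset\cC$ follows from \eqref{eq:max}. By \eqref{eq:max} and the three circles theorem, $\log\iota(-r)-\ell\log r$ is convex in $\log r$. It is negative at $r=R$ and at $r=p/\lambda$. So $\cC\Subset\D_R$, by Lemma~\ref{lem:outer}.

On the simply connected domain $\D_R\setminus[1,R)$, the function $\Phi$ is holomorphic, has a single simple zero, and has modulus greater than one near the boundary. Thus $\Phi:\cC\to\D_1$ is proper of degree one.

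If $w\in U$, then $w\in q(Z)$ gives $|\iota(w)|<p^\ell$, while $q(w)\in Z$ gives $|w|^\ell=|\iota(q(w))|>p^\ell$. So the open set $\cC$ misses $U$, and hence $\cl U$.
\end{proof}

For the rest of Part~I we assume that a good radius exists.

\section{The walk on the tower}

\subsection{The walk and its densities}
Let $A=V\setminus\cl Z$. The annuli $\alpha^nA$, $n\in\mathbb Z$, tile the plane up to a null set, which we ignore from now on. Define
\[
 T(z)=\alpha^{n-1}q(\alpha^{-n}z)\qquad(z\in\alpha^nA).
\]
The fibers of $q|_V$ are the orbits of the $\ell$th roots of unity. So $q:A\to B\setminus\cl U$ is an unbranched covering of degree $\ell$.

An integrable function $u\ge0$ is a \emph{sum of squares} on an open set if, on each simply connected subdomain, it is a finite sum $\sum|h_i|^2$ with $h_i$ holomorphic. A density $u$ on $A$ is \emph{admissible} if one of the following holds:
\begin{itemize}
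\item[(a)] $u$ is a sum of squares on $A$;
\item[(b)] $u$ is a sum of squares on $A\setminus\cl U$ and vanishes on $U$.
\end{itemize}

\begin{lemma}[Invariance]\label{lem:adm}
For each $j\ge0$, the image under $T^j$ of Lebesgue measure on $V$ is a countable sum of measures, each obtained from an admissible density by a dilation $z\mapsto\alpha^nz$.
\end{lemma}
\begin{proof}
This is clear for $j=0$. Let $u$ be admissible, and let $q_*u(w)=\sum_{q(z)=w}u(z)|q'(z)|^{-2}$. This density vanishes on $U$. It is a sum of squares on $B\setminus(\cl U\cup\cl Z)$, because the preimage of that set misses $\cl U$. It is also a sum of squares on $Z$. Indeed, the preimage of $Z$ consists of the $\ell$ disjoint rotated copies of $U$, and on each of them $u$ is a sum of squares or zero.

The annuli that tile $B$ are $\alpha^mA$, $m\ge-1$. After rescaling, $q_*u$ is therefore of type (b) on $A$, and of type (a) on all the others.
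\end{proof}

\subsection{A potential}
For $z\in A$ and $w=q(z)$, put
\[
 \psi(z)=\begin{cases}\log|z|,&w\in\cC,\\ \log|w|+L=\log|Tz|,&w\notin\cC.\end{cases}
\]
Extend $\psi$ to the plane by $\psi(\alpha z)=\psi(z)-L$. The \emph{credit} $\beta(z)=\psi(z)-\log|z|$ is bounded and invariant under $z\mapsto\alpha z$. On $A$,
\begin{equation}\label{eq:beta}
 \beta(z)=0\ \text{ if }w\in\cC,\qquad
 \beta(z)=L+\log|w/z|\ge L\ \text{ if }w\notin\cC .
\end{equation}
The gain in one step is $\Gamma=\psi\circ T-\psi$. For $z\in A$ it equals $\psi(w)+L-\psi(z)$, so
\begin{equation}\label{eq:gain}
 \Gamma(z)=L+\log|\Phi(w)|+\beta(w)\ \text{ if }w\in\cC,\qquad
 \Gamma(z)=\beta(w)\ \text{ if }w\notin\cC .
\end{equation}

\begin{lemma}[No loss outside $Z$]\label{lem:noloss}
If $z\in A$ and $q(z)\notin Z$, then $\Gamma(z)\ge0$.
\end{lemma}
\begin{proof}
We first check that $\psi\ge\log p$ on $A$. If $|q(z)|<p$, then $q(z)\in\cC$, and $|z|>p$ by \eqref{eq:max}. If $|q(z)|\ge p$, then $\psi(z)\ge\log|q(z)|$ in both cases of the definition.

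Now let $w=q(z)\notin Z$. Then $w$ lies in $A$ or $\alpha^{-1}A$, so $\psi(w)\ge\log p$. If $w\in\cC$, then $\Gamma(z)\ge\log(p/\alpha)-\log|z|\ge0$ by Lemma~\ref{lem:outer}. If $w\notin\cC$, use \eqref{eq:gain}.
\end{proof}

\subsection{Two inequalities for holomorphic functions}
Let $h$ be holomorphic on $\cC$, with $\|h\|^2=\int_\cC|h|^2<\infty$. All integrals over plane sets are with respect to area.

\begin{lemma}[Cost of the core]\label{lem:cost}
We have
\[
 \int_\cC|h|^2\log\frac1{|\Phi|}\le\frac14\|h\|^2+\frac{\pi\rho^2}4|h(0)|^2\le\frac12\|h\|^2,
 \qquad \int_\cC\frac{|h|^2}{|\Phi|}\le2\|h\|^2 .
\]
\end{lemma}
\begin{proof}
Write $h\,dw=\sum a_n\zeta^n\,d\zeta$, where $\zeta=\Phi(w)$. Then $a_0=\rho h(0)$ and $\|h\|^2=\pi\sum|a_n|^2/(n+1)$. The weight $\log(1/|\zeta|)$ multiplies the $n$th term of this sum by $1/(2n+2)$. The weight $1/|\zeta|$ multiplies it by $(2n+2)/(2n+1)$.
\end{proof}

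Put $\vartheta(w)=|\arg w^\ell|\in[0,\pi]$. The next lemma is Szeg\H{o}'s geometric-mean inequality, combined with the classical chord description of harmonic measure in a disk (see \cite{AKS}).

\begin{lemma}[Averaging over sectors]\label{lem:sectors}
Let $\cD\subset\cC$ be a Euclidean disk containing $0$, with conformal radius $r$ at $0$. Let $F$ be a Borel function on $[0,\pi]$, bounded above and below by positive constants. Then
\[
 \int_\cD|h(w)|^2F(\vartheta(w))\ge\pi r^2\,\cG(F)\,|h(0)|^2,
 \qquad \cG(F)=\exp\Bigl(\frac1\pi\int_0^\pi\log F\Bigr).
\]
\end{lemma}
\begin{proof}
Consider any Euclidean circle around $0$, not necessarily centered there. Its harmonic measure seen from $0$ is $\frac1\pi\,d\arg w-\frac1{2\pi}\,dt$, where $t$ is the angle at the center. A double sector with vertex $0$ and opening $\theta$ cuts out two arcs whose central angles add up to $2\theta$. So these arcs have total harmonic measure $\theta/\pi$. Since $\ell$ is even, $\vartheta$ is constant on lines through $0$. Hence $\vartheta$ is uniformly distributed on $[0,\pi]$ with respect to this harmonic measure.

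Let $m:\D_1\to\cD$ be a M\"obius map with $m(0)=0$. On each circle $|\zeta|=\mathrm{const}$, the mean of $\log F(\vartheta(m(\zeta)))$ is therefore $\log\cG(F)$. By subharmonicity, the mean of $\log|h(m(\zeta))m'(\zeta)|^2$ is at least $\log(r^2|h(0)|^2)$. Now apply the inequality of arithmetic and geometric means on $\D_1$.
\end{proof}

\section{Exponential escape and the dimension criterion}

\begin{theorem}[Drift criterion]\label{thm:crit}
Let $\ell\ge4$ be even. Suppose that a good radius exists and that one of the following holds.
\begin{itemize}
\item[\rm(i)] $L>1/2$.
\item[\rm(ii)] $L>1/4$, and there are a disk $\cD$ as in Lemma~\ref{lem:sectors} and a bounded Borel function $b\ge0$ on $[0,\pi]$ such that $\beta\ge b\circ\vartheta$ on $A$ and
\[
 r^2\,\cG\bigl(L-\tfrac14+b\bigr)>\rho^2/4 .
\]
\end{itemize}
Then $\ubd K(D)<2$.
\end{theorem}

\subsection{Exponential escape}
\begin{proposition}\label{prop:escape}
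Under the hypotheses of Theorem~\ref{thm:crit}, there are $C$ and $\theta<1$ such that $\area\{z\in V:T^jz\in V\}\le C\theta^j$ for all $j\ge0$.
\end{proposition}
\begin{proof}
We first show that there is $c>0$ such that, for all $h$,
\begin{equation}\label{eq:coreineq}
 \int_\cC|h|^2\bigl(L+\log|\Phi|+\beta\bigr)\ge c\|h\|^2 .
\end{equation}
In case (i), Lemma~\ref{lem:cost} gives this with $c=L-1/2$. In case (ii), put $F=L-\frac14+b$. Both $\beta$ and $\vartheta$ are invariant under $z\mapsto\alpha z$. By Lemmas~\ref{lem:cost} and~\ref{lem:sectors}, the left side of \eqref{eq:coreineq} is at least
\[
 \int_\cC|h|^2F\circ\vartheta-\frac{\pi\rho^2}4|h(0)|^2
 \ge\Bigl(1-\frac{\rho^2}{4r^2\cG(F)}\Bigr)\Bigl(L-\frac14\Bigr)\|h\|^2 .
\]

Let $u$ be admissible. By Lemma~\ref{lem:core}, $q^{-1}(\cC)\cap V$ consists of $\ell$ disjoint disks in $A$, each mapped conformally onto $\cC$. Exactly one of them contains $U$. Call such a disk \emph{full}, unless it contains $U$ and $u$ is of type (b). On a full disk, $q$ carries $u$ to a finite sum $\sum|h_i|^2$ on $\cC$. So \eqref{eq:gain} and \eqref{eq:coreineq} give $\int u\Gamma\ge c\int u$ over that disk. At any other point where $u\ne0$, we have $q(z)\notin Z$, and $\Gamma\ge0$ by Lemma~\ref{lem:noloss}.

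To make the second inequality strict, let $\psi_0=-nL$ on $\alpha^nA$, and let $\Gamma_0=\psi_0\circ T-\psi_0$. Then $\Gamma_0\ge L$ wherever $z\in A$ and $q(z)\notin Z$. On a full disk, $|\Gamma|$ and $|\Gamma_0|$ are at most $C+\log(1/|\Phi\circ q|)$. On the rest of the support of $u$ they are bounded. Fix a small $\eta\in(0,1)$ and put $\Psi=\psi+\eta\psi_0$ and $\Gamma_\eta=\Gamma+\eta\Gamma_0$. Lemma~\ref{lem:cost} gives constants $c',C'>0$, independent of $u$, with
\[
 \int_Au\,\Gamma_\eta\ge c'\int_Au,\qquad \int_Au\,e^{|\Gamma_\eta|/2}\le C'\int_Au .
\]
Since $e^{-tx}\le1-tx+t^2x^2e^{t|x|}$, there are $t\in(0,1/4)$ and $\theta<1$ such that
\begin{equation}\label{eq:onestep}
 \int_Au\,e^{-t\Gamma_\eta}\le\theta\int_Au\qquad\text{for every admissible }u .
\end{equation}

Apply \eqref{eq:onestep} to each of the measures in Lemma~\ref{lem:adm}. The weight $e^{-t\Psi}$ is not constant on an annulus, so we pass to a weight that is. Let $S_j=\sum_{i<j}\Gamma_\eta\circ T^i=\Psi\circ T^j-\Psi$. Inequality \eqref{eq:onestep} weights a density by $e^{-t\Gamma_\eta}$, whereas iteration requires the comparison
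\begin{equation}\label{eq:weighted}
 \int_Au\,e^{-t\Psi\circ T}\le\theta_1\int_Au\,e^{-t\Psi},\qquad\theta_1<1 .
\end{equation}
This follows from the same two estimates, after decreasing $t$. Indeed, $\Psi$ is bounded on $A$, so expanding both exponentials gives
\[
 \int_Au\bigl(e^{-t\Psi\circ T}-e^{-t\Psi}\bigr)\le-t\int_Au\,\Gamma_\eta+C''t^2\int_Au\le-\frac{c't}2\int_Au
\]
for small $t$, and $\int_Au$ is comparable to $\int_Au\,e^{-t\Psi}$.

Both sides of \eqref{eq:weighted} scale in the same way under $z\mapsto\alpha z$. Hence, by Lemma~\ref{lem:adm}, the integrals $I_j=\int_Ve^{-t\Psi\circ T^j}=\int_Ve^{-t\Psi-tS_j}$ satisfy $I_{j+1}\le\theta_1I_j$. Finally $\Psi=(1+\eta)\log|z|+O(1)$. So $I_0<\infty$, and $e^{-t\Psi}$ is bounded below on $V$.
\end{proof}

\subsection{From escape to dimension}
Let $K^\pm=K\cup(-K)$ and $d(z)=\dist(z,K^\pm)$.

\begin{lemma}\label{lem:lip}
There are $\eta>0$ and $M>1$ such that $d(z)<\eta$ implies $z\in V$ and $d(Tz)\le Md(z)$.
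\end{lemma}
\begin{proof}
Put $\Theta_n(z)=\alpha^nq(\alpha^{-n-1}z)$. These maps are even, $T=\Theta_{n-1}$ on $\alpha^nA$, and $\Theta_{n-2}\circ\Theta_{n-1}=-\Theta_n$ by P2. Let $V'=N_\eta(V)$. Since $G(\cl V)=\cl U$, we can choose $\eta$ so small that:
\begin{itemize}
\item $V'\Subset B$, $N_\eta(K^\pm)\subset V$ and $N_\eta(\pm U^0)\subset Z$;
\item $\alpha V'\subset V$, and $\alpha V'$ misses the compact set $K\cap U$;
\item $G(V')\subset V\setminus\cl{U^0}$.
\end{itemize}
We claim that
\begin{equation}\label{eq:Kinv}
 \Theta_n\bigl(K^\pm\cap\alpha^{n+1}V'\bigr)\subset K^\pm\qquad(n\ge0).
\end{equation}
If $z\in K^\pm\cap\alpha V'$, then $z$ or $-z$ lies in $K\cap U^0$, so $\Theta_0(z)\in K$. If moreover $z\in\alpha^2V'$, then $\Theta_0(z)\in K\cap G(V')\subset U$, so $-\Theta_1(z)=D(\Theta_0(z))\in K$. For $n\ge2$ the claim follows by induction, because $\Theta_{n-1}(\alpha^{n+1}V')=\alpha^{n-1}G(V')\subset\alpha^{n-1}V'$.

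Now let $z\in\alpha^nA$ with $n\ge0$, and let $z_0$ be a nearest point of $K^\pm$. Suppose that $d(z)<\eta\alpha^n$. Then the segment $[z,z_0]$ lies in $\alpha^nV'$, where $|\Theta_{n-1}'|$ is bounded independently of $n$. Also $\Theta_{n-1}(z_0)\in K^\pm$. For $n\ge1$ this is \eqref{eq:Kinv}, and for $n=0$ it holds because $z_0$ or $-z_0$ lies in $K\cap U$. Hence $d(Tz)\le Md(z)$.

If instead $d(z)\ge\eta\alpha^n$, then $d(Tz)\le|Tz|\le C\alpha^n\le Md(z)$, since $0\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If $d(z)<\eta M^{-j}$, then $z$ and $T^jz$ lie in $V$ by Lemma~\ref{lem:lip}. Proposition~\ref{prop:escape} gives $\area N_\eps(K)\le C\theta^j$ for $\eps=\eta M^{-j}$.
\end{proof}

\section{Transfer to the polynomial}

\begin{proposition}\label{prop:transfer}
If $\ubd K(D)<2$, then the Julia set $J$ of $P=z^\ell+c_{\rm Fib}$ satisfies $\ubd J<2$.
\end{proposition}
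\begin{proof}
Take $g$ as in P4. For $H=g$ or $H=P$, let
\[
 \Xi_H(y,\delta)=\sum_{n\ge0}\ \sum_{H^nz=y}|(H^n)'(z)|^{-\delta}.
\]
By the Koebe theorem, if this series converges at one point outside $\omega$, then it is bounded on compact subsets of $Y\setminus\omega$, or of $\C\setminus\omega$, respectively.

\emph{The series of $g$.} Quasiconformal maps distort distances and areas in a H\"older manner \cite{AIM}. So $\area N_\eps(K(g))=O(\eps^\gamma)$ for some $\gamma>0$. Choose a simply connected domain in $Y\setminus\omega$ that contains a point of $K(g)$ and a small closed disk about a point $y$, the disk lying outside $\cl{Y_0\cup Y_1}$. The images of this disk under the inverse branches $\phi$ of the iterates of $g$ are disjoint. Each has area comparable to $|\phi'(y)|^2$ and lies within $C|\phi'(y)|$ of $K(g)$. Thus $\sum_{|\phi'(y)|\le\eps}|\phi'(y)|^2=O(\eps^\gamma)$, and $\Xi_g(y,\delta_0)<\infty$ for some $\delta_0<2$.

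\emph{Excursions near $\omega$.} Let $\cO=\bigcup_{i=0,1}\bigcup_{0\le j<n_i}P^j(Y_i)$. This open set contains $\omega$, and $\cO\cap Y=Y_0\cup Y_1$. The set $X=J\setminus\cO$ is compact, and it is nonempty because $J$ is connected. For $y\in X$, let $M_\delta(y)$ be the part of $\Xi_P(y,\delta)$ that comes from orbits with $z,\dots,P^{n-1}z\in\cO$.

For $n\ge1$, such an orbit consists of a boundedly long initial piece outside $Y$, followed by a $g$-orbit that ends at $y$. The $g$-preimages of $X\cap Y$ lie in a compact subset of $Y\setminus\omega$, and $|g'|$ is bounded below at them. Hence $M_\delta$ is bounded on $X$ for $\delta_0\le\delta\le2$.

\emph{The series of $P$.} For a bounded function $v\ge0$ on $X$, let
\[
 \cL_\delta v(y)=\sum|(P^n)'(z)|^{-\delta}v(z),
\]
summed over the $z\in X$ whose first return to $X$ is $P^nz=y$. Then $\cL_{\delta_0}1$ is bounded, and $\Xi_P(\cdot,\delta)=\sum_{N\ge0}\cL_\delta^NM_\delta$ on $X$.

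A small disk in the basin of infinity has disjoint preimages in a bounded region. So $\Xi_P(\cdot,2)$ is bounded on $X$, and $v=\sum_N\cL_2^N1$ satisfies $1\le v\le C$. Therefore $\cL_2v=v-1\le(1-1/C)v$. For $\delta=2-s(2-\delta_0)$ with $s>0$ small, H\"older's inequality gives
\[
 \cL_\delta v\le(\cL_2v)^{1-s}(\cL_{\delta_0}v)^s\le\theta v,\qquad\theta<1 .
\]
Hence $\Xi_P(\cdot,\delta)$ converges for some $\delta<2$.

\emph{Area and dimension.} A point of $J$ that visits $X$ only finitely often is eventually mapped into the null set $K(g)$. Cover $X$ by finitely many small disks away from $\omega$. Every other point of $J$ lies in infinitely many pullbacks of these disks, and the areas of the pullbacks have a finite sum. So $\area J=0$.

We conclude by an argument of Bishop \cite{Bi}. Cover a fundamental annulus of the basin of infinity by finitely many disks whose doubles lie in that basin. For small $\eps$, the Koebe theorem shows that $N_\eps(J)\setminus J$ is covered by pullbacks of these disks of diameter $O(\eps)$. Their total area is $O(\eps^{2-\delta})$.
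\end{proof}

\part*{\Large Part II. Degrees four, six and eight}
\addcontentsline{toc}{part}{Part II. Degrees four, six and eight}

\section{Bounds for the scaling factor}

From now on $\ell\in\{4,6,8\}$. The use of Herglotz representations to bound solutions of equations like \eqref{eq:CF} is due to Epstein \cite{Ep}.

Let $k=-\iota'/\iota$. In the upper half-plane, $-\log\iota$ has imaginary part in $(0,\pi)$. Its boundary values are $0$ on $(-1/\lambda,1)$ and $\pi$ on $(1,\lambda^{-2})$. Differentiating its Nevanlinna representation gives
\begin{equation}\label{eq:k}
 k(w)=\frac1{1-w}+\int_{-\lambda^2}^{\lambda}\frac{\chi(s)\,ds}{(1+sw)^2},
 \qquad|\chi|\le1,\quad s\chi(s)\ge0 .
\end{equation}
Differentiating \eqref{eq:inv} at $w=1$ and at $w=0$ gives
\begin{equation}\label{eq:two}
 k(-\lambda)=\ell\lambda^{\ell/2-1},\qquad \rho\,k(\rho)=\ell/\lambda .
\end{equation}

\begin{lemma}[The scaling factor]\label{lem:lambda}
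We have $\lambda<0.27$ for $\ell=4$, $\lambda<0.4$ for $\ell=6$, and $0.41<\lambda<0.486$ for $\ell=8$.
\end{lemma}
\begin{proof}
\emph{First bounds.} Letting $w\to-1/\lambda$ in \eqref{eq:inv} gives $\tau\rho^\ell>\iota(-\lambda)=1$, so $\rho>\alpha$. By \eqref{eq:rep},
\[
 \alpha^\ell=\frac{\iota(\rho)}{\iota(0)}\le\frac{1-\rho}{1-\lambda^2\rho}<\frac{1-\alpha}{1-\alpha^5}.
\]
For $\ell\le8$ this forces $\alpha<0.85$, so $\lambda<0.73$. By \eqref{eq:k} and \eqref{eq:two},
\begin{equation}\label{eq:crude}
 \frac{1-\lambda}{1+\lambda^3}\le\ell\lambda^{\ell/2-1}\le\frac1{1-\lambda^2}.
\end{equation}
For $\ell=8$ the left inequality gives $\lambda>0.41$. The function $\ell\lambda^{\ell/2-1}(1-\lambda^2)$ is log-concave. It exceeds $1$ at $\lambda=0.73$, and also at $\lambda=0.27$, $0.46$, $0.571$ for $\ell=4,6,8$ respectively. So $\lambda$ is smaller than these three values.

\emph{Second derivatives.} Let $N=\iota''/\iota'=k'/k-k$. From \eqref{eq:inv} and $\varphi'(0)=\lambda\rho k(0)/\ell$ we get
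\[
 -(1+\lambda)N(0)=\lambda k(0)\Bigl(1-\frac{1+\rho N(\rho)}\ell\Bigr).
\]
By \eqref{eq:rep}, $-\rho N(\rho)\le2\lambda\rho/(1+\lambda\rho)<1$, so the last factor is less than $1$. This means $k(0)^2<(1+\lambda)k'(0)$. Here $k'(0)=1-e$, where $e=2\int s\chi(s)\,ds\ge0$.

Let $\kappa$ be any number with $\kappa\ge\kappa(\lambda):=\lambda(2-\lambda^2)/\bigl(2(1-\lambda^2)^2\bigr)$. Then
\[
 k(-\lambda)-\frac1{1+\lambda}=k(0)-1+\int s\chi(s)\frac{\lambda(2-s\lambda)}{(1-s\lambda)^2}\,ds\le k(0)-1+\kappa e .
\]
Also $k(0)\le\sqrt{(1+\lambda)(1-e)}\le\kappa(1-e)+(1+\lambda)/(4\kappa)$. Hence
\begin{equation}\label{eq:fine}
 \ell\lambda^{\ell/2-1}\le\frac1{1+\lambda}-1+\kappa+\frac{1+\lambda}{4\kappa}.
\end{equation}

For $\ell=6$ and $0.4\le\lambda\le0.46$, take $\kappa=2/3$. The right side of \eqref{eq:fine} is less than $0.93$ and the left side is at least $0.96$, a contradiction.

For $\ell=8$, take $\kappa=\kappa(\lambda)$. At $\lambda=0.486$ the right side is less than $0.914$ and the left side exceeds $0.918$. On $[0.486,0.571]$ the derivative of the left side exceeds $5.6$. Since $\kappa(\lambda)$ is increasing and convex, the derivative of the right side is at most $\kappa'(0.571)+1/(4\kappa(0.486))<4.7+0.35$. So \eqref{eq:fine} fails on this interval.
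\end{proof}

Put $\mu=-\iota'(1)$ and $W=1/(1-w)$. Since $\lambda<1/2$, the substitution $\sigma=s/(1+s)$ turns \eqref{eq:rep} into
\begin{equation}\label{eq:W}
 \iota(w)=\mu\int\frac{d\nu_1(\sigma)}{W-\sigma},
\end{equation}
where $\nu_1$ is a probability measure on $[-\frac13,\frac13]$. If $|W|>\frac13$, the values $1/(W-\sigma)$ with complex $|\sigma|\le\frac13$ fill a disk, which is convex. Therefore
\begin{equation}\label{eq:near}
 \bigl|\mu/\iota(w)-W\bigr|\le\tfrac13\qquad(0<|1-w|<3).
\end{equation}

\begin{lemma}[The remaining constants]\label{lem:mu}
We have $\tau\mu>10.3$ and $\mu<1$. For $\ell=8$ we also have $\mu<0.64$, $\rho<0.953$ and $p<0.79$.
\end{lemma}
\begin{proof}
Let $n=\rho/(1-\rho)$. By \eqref{eq:k} and \eqref{eq:two}, $|n-\ell/\lambda|\le\frac13$. For $\ell=8$ this gives $n<19.85$, so $\rho<0.953$. Applying \eqref{eq:near} at $w=\rho$ gives
\[
 \Bigl(\frac n{n+1}\Bigr)^\ell\Bigl(n+\frac23\Bigr)\le\tau\mu\le\Bigl(\frac n{n+1}\Bigr)^\ell\Bigl(n+\frac43\Bigr).
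\]
Both bounds increase with $n$. For $\ell=4,6,8$ we have $n>14.48$, $14.66$, $16.12$, so the lower bound exceeds $10.3$.

Now multiply the upper bound by $\lambda^{\ell/2}$ and put $n=\ell/\lambda+\frac13$. The result is increasing in $\lambda$, since its logarithmic derivative is at least $(\ell/2-1-\lambda)/\lambda$. At $\lambda=0.27$, $0.4$, $0.486$ it is less than $0.94$, $0.74$, $0.64$ respectively.

Finally, for $\ell=8$, \eqref{eq:near} gives $\iota(0.79)<0.145<0.79^8$, so $p<0.79$.
\end{proof}

\section{Location of the core}

\begin{lemma}[A good radius]\label{lem:good}
Let $R^\ell=2.5$ for $\ell=4,6$, and $R^8=1.92$ for $\ell=8$. Then $R$ is a good radius.
\end{lemma}
\begin{proof}
In all three cases $1.0849<R<1.26$. So $|\iota|<1$ on $[1,R]$, by \eqref{eq:near}. By \eqref{eq:rep},
\[
 \iota(-R)\le1+k(-\lambda)(1-\lambda^2)\,\frac{R-\lambda}{1-\lambda R}.
\]
The factor $k(-\lambda)(1-\lambda^2)$ is at most $1$ by \eqref{eq:crude}, and at most $0.702$ when $\ell=8$. The fraction increases with $\lambda$. Hence $\iota(-R)<2.496$, $2.44$, $1.89$ for $\ell=4,6,8$.

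It remains to show that $\D_R\subset B$. Put $a=\tau\mu>10.3$. By \eqref{eq:near}, $\iota$ maps $\{|1-w|<3\}$ over $\D_{3\mu/2}$. So for $|z|^\ell<15$ we have $\alpha z\in E$ and
\begin{equation}\label{eq:G}
 \Bigl|\frac1{1-G(z)}-\frac a{z^\ell}\Bigr|\le\frac13 .
\end{equation}
Let $z\in\D_R$ and $v=G(z)$. Then \eqref{eq:G} gives $|v-1|<1.6/\ell$. Put $X=v^\ell$, so that $|X|<4.3$. We claim that
\begin{equation}\label{eq:X}
 a^2+11.4\,a\re X>10.1\,|X|^2 .
\end{equation}
In all cases $|\arg X|\le\ell\arcsin(1.6/\ell)<1.65$, so $\re X\ge-0.08|X|$. If $|X|\le2.5$, the left side of \eqref{eq:X} exceeds $82$ and the right side is less than $64$.

If $|X|>2.5$, then $|v|>1+0.916/\ell$. From $|v-1|^2=(|v|-1)^2+4|v|\sin^2(\frac12\arg v)$ we get $|\arg X|\le2\ell\arcsin(0.656/\ell)<1.32$. So $\re X>0.24|X|$, and the left side of \eqref{eq:X} exceeds $106+28|X|$. This is larger than $10.1|X|^2$ for $|X|<4.3$, which proves the claim.

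Inequality \eqref{eq:X} implies $|a/X+5.7|>6.52$. By \eqref{eq:G}, the point $W=1/(1-G(v))$ satisfies $|W+5.7|^2>5.7^2+5.7$. Equivalently, $|G(v)|^2<1+1/5.7$, and so $|G(v)|<1.0842$. Thus $G^2$ maps $\D_R$ into a compact subset of itself, and it fixes $\rho$. By the Schwarz lemma, $\D_R$ lies in the immediate basin of $\rho$.
\end{proof}

\begin{lemma}[An inscribed disk]\label{lem:disk}
Let $p_0=0.715$ for $\ell=6$, and $p_0=0.76$ for $\ell=8$. The disk $\cD$ with diameter $(-0.99,p_0)$ lies in $\cC$. Its conformal radius at $0$ satisfies $r^2>0.689$ and $r^2>0.739$ respectively.
\end{lemma}
\begin{proof}
Substituting $t=s/(1-s\lambda)$ in \eqref{eq:rep} gives
\[
 \frac{\iota(w)}{1-w}=\frac1{1+\lambda}\int\frac{d\nu_2(t)}{1+t(w+\lambda)} .
\]
Here $\nu_2$ is a probability measure on $\bigl[-\frac{\lambda^2}{1+\lambda^3},\frac\lambda{1-\lambda^2}\bigr]$. Its mean is $k(-\lambda)-1/(1+\lambda)$, which is less than $0.246$ by \eqref{eq:two} and Lemma~\ref{lem:lambda}.

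On $\cl\cD$, the real part of the integrand is smallest at an end of the real diameter. For $t\ge0$ it is at least $1/(1+1.25t)\ge0.81-0.4t$. For $t<0$ we have $|t|<\frac29$ and $|t|(1-\lambda)<\frac19$, so it is at least $0.9>0.81-0.4t$. Integrating,
\[
 |\iota(w)|\ge\frac{0.81-0.4\cdot0.246}{1.486}\,|1-w|\ge0.478\,|1-w|\qquad(w\in\cl\cD).
\]
On $\partial\cD$, both $|w|^2$ and $|1-w|^2$ are affine functions of $\re w$. So $|w|^{2\ell}-0.478^2|1-w|^2$ is a convex function of $\re w$. It is negative at $w=-0.99$ and at $w=p_0$. Hence $|\Phi|<1$ on $\partial\cD$, and $\cD\subset\cC$ by the maximum principle. Finally, $r=2\cdot0.99\,p_0/(0.99+p_0)$.
\end{proof}

\section{The credit in sectors and the final inequality}

\subsection{Lower bounds for the credit}
\begin{lemma}\label{lem:credit}
Let $z\in A$ and $\vartheta=\vartheta(z)$. For $\ell=6$ we have $\beta(z)\ge L$ if $\vartheta\ge\pi/2$. For $\ell=8$ we have
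\[
 \beta(z)\ge\begin{cases}0.36&\text{if }\vartheta\ge0.43\pi,\\
 0.52&\text{if }\vartheta\ge\pi/2,\\ 0.68&\text{if }\vartheta\ge2\pi/3.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $w=q(z)$. By symmetry we may assume that $\im w\ge0$. Write $W=x+iy$, $d=|1-w|=1/|W|$ and $\delta=\dist(W,[-\frac13,\frac13])$. Since $z^\ell=\iota(w)$, formula \eqref{eq:W} shows, whenever $d<3$, that
\begin{equation}\label{eq:geom}
 |z|^\ell\le\frac\mu\delta,\qquad\delta\ge\frac{1-d/3}d,\qquad
 \vartheta\le\arg\bigl(W-\tfrac13\bigr).
\end{equation}
We also use the identity $|w|^2=1+d^2(1-2x)$.

\emph{Degree six.} Suppose that $\vartheta\ge\pi/2$ and $w\in\cC$. Then $x\le\frac13$, so $1+d^2/3\le|w|^2<R^2$, and $d<1.04$. Hence $|z|^6<1.6d<1+d^2\le|w|^6$, which contradicts $w\in\cC$. So $w\notin\cC$, and \eqref{eq:beta} applies.

\emph{Degree eight.} Here $L>0.36$. If $|w|\ge1.56$, then $w\notin\cC$, and Lemma~\ref{lem:outer} gives $\beta\ge\log(1.56/p)>0.68$. So assume that $|w|<1.56$, and put $m=|w|^8\delta$. By \eqref{eq:geom} and \eqref{eq:beta}, if $m\ge0.64$ then $w\notin\cC$ and
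\begin{equation}\label{eq:m}
 \beta(z)\ge0.36+\tfrac18\log(m/0.64).
\end{equation}
We shall use $(1+t)^7\ge(7^7/6^6)\,t\ge17.65\,t$ for $t\ge0$.

Suppose that $\vartheta\ge2\pi/3$. Then $y\le\sqrt3\,(\frac13-x)$. If $x>\frac16$, then $|W|^2\le\frac7{36}$ and $|w|^2>2.7$, which is excluded. So $x\le\frac16$, and $|W|\le2(\frac13-x)$. This gives $|w|^2\ge1+d+d^2/3\ge(1+d/2)^2$, and $d<1.06$. Therefore
\[
 m\ge\Bigl(1+\frac d2\Bigr)\Bigl(1-\frac d3\Bigr)\frac{(1+d/2)^7}d\ge0.989\cdot\frac{17.65}2>8.7,
\]
and \eqref{eq:m} gives $\beta>0.68$.

Suppose next that $x\le\frac13$, which is the case when $\vartheta\ge\pi/2$. If $|x|\le\frac13$, then $\delta=y$ and $|w|^2\ge1+t$, where $t=1/(3y^2+\frac13)<2$. Thus
\[
 m^2\ge(1+t)^8\,\frac{1-t/3}{3t}\ge\frac{(1+t)^7}{3t}>2.42^2 .
\]
If $x<-\frac13$, then $|w|^2\ge1+5d^2/3$ and $d<0.93$. So $m\ge0.69\,(1+20d^2/3)/d>3$. In both cases \eqref{eq:m} gives $\beta>0.52$.

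Suppose finally that $\vartheta\ge0.43\pi$ and $x>\frac13$. We must show that $w\notin\cC$, so we may assume that $|w|<R<1.085$. Then $\delta>0.14$, and $W=\frac13+\delta e^{i\phi}$ with $\cos\phi\le0.22$. The quantity $|w|=|W-1|/|W|$ increases with $\phi$. Hence
\[
 |w|^2\ge1-\frac{0.44\delta-1/3}Q,\qquad Q=\delta^2+\frac{0.44}3\,\delta+\frac19 .
\]
By Bernoulli's inequality,
\[
 Q\,(m-0.64)\ge(\delta-0.64)Q-4\delta\bigl(0.44\delta-\tfrac13\bigr)
 \ge\delta^3-2.254\delta^2+1.35\delta-0.072 .
\]
This cubic is positive at $\delta=0.14$. Its local minimum, near $\delta=1.09$, exceeds $0.016$. So $m>0.64$, and \eqref{eq:m} gives $\beta\ge0.36$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:poly}]
A good radius exists by Lemma~\ref{lem:good}. We check the remaining hypothesis of Theorem~\ref{thm:crit}.

For $\ell=4$, Lemma~\ref{lem:lambda} gives $L>0.65$, so condition (i) holds.

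For $\ell=6$ and $\ell=8$ we verify condition (ii). Take the disk of Lemma~\ref{lem:disk}. Let $b$ be the step function given by Lemma~\ref{lem:credit}, extended by zero. For $\ell=6$ we have $L>0.458$, and
\[
 r^2\,\cG\bigl(L-\tfrac14+b\bigr)>0.689\sqrt{0.208\cdot0.666}>0.256>\rho^2/4 .
\]
For $\ell=8$ we have $L>0.36$, and
\[
 r^2\,\cG\bigl(L-\tfrac14+b\bigr)>0.739\cdot0.11^{0.43}\cdot0.47^{0.07}\cdot0.63^{1/6}\cdot0.79^{1/3}>0.232,
\]
while $\rho^2/4<0.953^2/4<0.228$.

This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:poly} follows by Proposition~\ref{prop:transfer}.
\end{proof}

\begin{remark}[Higher degrees]
The left inequality in \eqref{eq:crude} holds for every even $\ell$, and shows that $L\to0$ as $\ell\to\infty$. Theorem~\ref{thm:crit} therefore says nothing about large degrees. Our potential $\psi$ looks only one step ahead, and a potential that looks further ahead may reach some larger values of $\ell$. We do not know whether some Fibonacci Julia set has positive area.
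\end{remark}

\end{document}
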